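# A short proof of polynomial mixing for the critical Ising model on the square lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky and Sly proved that Glauber dynamics for the critical Ising model on an $n\times n$ box has inverse spectral gap at most $n^C$, uniformly in the boundary condition. We give a short proof whose only inputs about the Ising model are the FKG and Griffiths inequalities. It uses no random-cluster representation, crossing estimate, discrete complex analysis or coupling. It gives an explicit exponent, and it allows arbitrary external fields and arbitrary couplings in $[0,\beta_c]$.

## 1. Introduction

The Ising measure on a finite set $\Lambda$, with couplings $J_{xy}\ge0$ and field $h\in\mathbb R^\Lambda$, is
$$\mu(\sigma)=\mu_h(\sigma)\propto\exp\Big(\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y+\sum_xh_x\sigma_x\Big),\qquad\sigma\in\{\pm1\}^\Lambda .$$
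For $\Delta\subset\Lambda$ put
$$\operatorname{Var}_\Delta f=\mu\big[\operatorname{Var}(f\mid\sigma_{\Lambda\setminus\Delta})\big],\qquad \mathcal E_\Delta(f)=\sum_{x\in\Delta}\operatorname{Var}_{\{x\}}f .$$
Then $\operatorname{Var}_\Lambda=\operatorname{Var}$, and $\mathcal E=\mathcal E_\Lambda$ is the Dirichlet form of the continuous-time heat-bath dynamics.

Throughout, $\beta=\beta_c=\frac12\log(1+\sqrt2)$. Call a model on a rectangle in $\mathbb Z^2$ *admissible* if $0\le J_{xy}\le\beta$ for nearest neighbours and $J_{xy}=0$ otherwise. The field is unrestricted.

**Theorem 1.** *Every admissible model on a $w\times\ell$ rectangle satisfies*
$$\operatorname{Var}f\le(w\ell)^{91}\,\mathcal E(f)\qquad\text{for all }f.$$

A boundary condition $\tau$ is the field $h_x=\beta\sum_{y\sim x,\,y\notin\Lambda}\tau_y$. So the critical heat-bath dynamics on an $n\times n$ box satisfies
$$(\mathrm{gap}_\Lambda^\tau)^{-1}\le n^{182}\qquad\text{for every }\tau .$$
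Heat-bath flip rates are at most $1$. Any other Glauber dynamics, with rates at least $c_0>0$, therefore has Dirichlet form at least $c_0\mathcal E$ and inverse gap at most $n^{182}/c_0$. This is the main theorem of Lubetzky and Sly [LS, Theorem 1]. Section 6 recovers their extensions to long rectangles and to periodic boundary conditions.

### Previous work

The proof in [LS] has three parts.

1. It imports the Russo–Seymour–Welsh (RSW) theorem of Duminil-Copin, Hongler and Nolin [DHN] for the FK-Ising model. That theorem rests on Smirnov's discrete holomorphic observable [Sm].
2. It deduces a spatial mixing estimate for spins. This requires an exploration coupling of three FK measures, two of them conditioned on events that may be exponentially unlikely.
3. It applies the block-dynamics recursion of [Ma].

Gheissari and Lubetzky [GL] extended the RSW approach to Potts models. Bauerschmidt and Dagallier [BD] used a correlation inequality of Ding, Song and Sun [DSS] to bound the log-Sobolev constant in terms of the susceptibility. At criticality their bound is polynomial in dimensions five and higher, but not in the plane. I know of no earlier proof of the planar theorem that avoids RSW theory.

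### What is new

We keep the recursion and replace parts 1 and 2 by the following argument. The dependence between two slabs of a rectangle is controlled by a single cross-ratio of partition functions. By the Ding–Song–Sun inequality, this cross-ratio can only grow when all fields, including the boundary condition, are erased. What remains is the cost of one interface in a cylinder. We bound that cost by inserting one slowly varying test operator into the transfer matrix.

Both ingredients are proved here in full.

- Lemma 2 is the inequality of [DSS]. The double induction and the mixture idea are theirs, but we replace their main computation by the AM–GM inequality. Proofs by maximum principles appear in [ABBD, Ho].
- Lemma 3 is the interface bound. It uses the classical anticommuting operators of Kaufman [Ka] (see also [SML]). Estimates of this kind can be extracted from the exact solution, but we diagonalize nothing.

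Theorem 1 is also more general than the theorem of [LS]. It allows fields of arbitrary signs and, by setting couplings to zero, arbitrary subgraphs of the box. The exponent is crude, and I do not claim that it improves on theirs, which is expressed through a crossing probability.

### Inputs

We use two textbook facts [FV, Chapter 3].

- **FKG.** If $F$ is an increasing function of $\sigma$, then $\mu_h(F)$ is nondecreasing in $h$. Since fixed spins act as fields, conditional expectations of $F$ are also nondecreasing in the fixed spins.
- **Griffiths.** For $h\ge0$, the mean $\mu_h(\sigma_x)$ is nondecreasing in every coupling and every coordinate of $h$.

## 2. Erasing the field

In this section the finite set $\Lambda$ and the couplings $J\ge0$ are arbitrary. Write
$$m_x(h)=\mu_h(\sigma_x),\qquad r_x(h)=\frac{\mu_h(\sigma_x=+1)}{\mu_h(\sigma_x=-1)}=\frac{1+m_x(h)}{1-m_x(h)} .$$
Adding $t$ to $h_x$ multiplies $r_x$ by $e^{2t}$. Flipping all spins gives $m_x(-h)=-m_x(h)$ and $r_x(-h)=1/r_x(h)$.

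**Lemma 2** (Ding–Song–Sun). *Let $a,b,g$ be fields with $g\ge0$ and $a+b\le2g$. Then, for every $x$,*
$$m_x(a)+m_x(b)\le2m_x(g),\tag{1}$$
$$r_x(a)\,r_x(b)\le r_x(g)^2.\tag{2}$$

*Proof.* For a given $g$, the validity of (1) for all $a,b$ implies (2). Indeed, replacing $(a_x,b_x)$ by $(a_x+t,b_x-t)$ changes neither $a+b$ nor $r_x(a)r_x(b)$. We may thus assume $r_x(a)=r_x(b)$, and then (1) says that $r_x(a)\le r_x(g)$.

We prove (1) by induction on $|\Lambda|$ and, for fixed $\Lambda$, on the number of nonzero coordinates of $g$. If $g=0$, then FKG gives $m_x(a)\le m_x(-b)=-m_x(b)$, which is (1).

Otherwise pick $y$ with $g_y>0$, and abbreviate $m=m_x$ and $r=r_y$. By induction the lemma holds for $g'=g-g_y\mathbf 1_y$. Applying (2) at $y$ to the fields $a-g_y\mathbf 1_y$, $b-g_y\mathbf 1_y$, $g'$ and multiplying by $e^{4g_y}$, we get
$$r(a)\,r(b)\le r(g)^2.\tag{3}$$

Let $m^\pm(h)=\mu_h(\sigma_x\mid\sigma_y=\pm1)$. These do not depend on $h_y$, and $m^+\ge m^-$ by FKG. Moreover,
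$$m^+(h)-m(h)=\frac{m^+(h)-m^-(h)}{1+r(h)} .$$
Put $\kappa=\frac{1+r(g')}{1+r(g)}\in(0,1)$. The last display shows that
$$m(h)\le\kappa\,m(h-t\mathbf 1_y)+(1-\kappa)\,m^+(h)\tag{4}$$
whenever $1+e^{-2t}r(h)\ge\kappa(1+r(h))$, that is, whenever
$$e^{-2t}\ge\theta(h):=\kappa-\frac{1-\kappa}{r(h)} .$$
By the choice of $\kappa$, we have $\theta(g)=e^{-2g_y}$, and (4) is an equality for $h=g$, $t=g_y$.

By (3) and AM–GM, $1/r(a)+1/r(b)\ge2/r(g)$, so $\theta(a)+\theta(b)\le2e^{-2g_y}$. Hence there are real $t,t'$ with
$$t+t'=2g_y,\qquad e^{-2t}\ge\theta(a),\qquad e^{-2t'}\ge\theta(b).$$
Indeed, if $\theta(a)$ and $\theta(b)$ are both positive, their product is at most $e^{-4g_y}$ by AM–GM. If not, one of the two constraints is vacuous.

Adding (4) for $(a,t)$ and for $(b,t')$ gives
$$m(a)+m(b)\le\kappa\big[m(a-t\mathbf 1_y)+m(b-t'\mathbf 1_y)\big]+(1-\kappa)\big[m^+(a)+m^+(b)\big].$$
The fields in the first bracket sum to at most $2g'$, so that bracket is at most $2m(g')$. The second bracket is at most $2m^+(g)$. This is trivial if $x=y$. Otherwise it follows by induction on $|\Lambda|$, because fixing $\sigma_y=+1$ deletes $y$ and adds the same nonnegative vector $J_{\cdot\,y}$ to $a$, $b$ and $g$. Therefore
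$$m(a)+m(b)\le2\kappa\,m(g')+2(1-\kappa)\,m^+(g)=2m(g).\qquad\square$$

## 3. The cost of an interface

For $w,d\ge1$ consider the cylinder $(\mathbb Z/w\mathbb Z)\times\{0,\dots,d\}$. Let
$$\Xi_\pm=\sum_\sigma\exp\Big(\beta\sum_{i\in\mathbb Z/w\mathbb Z}\Big[\sum_{j=1}^{d}\sigma_{i,j-1}\sigma_{i,j}+\sum_{j=1}^{d-1}\sigma_{i,j}\sigma_{i+1,j}\Big]\Big),$$
where row $0$ is fixed to $+1$ and row $d$ is fixed to $\pm1$.

**Lemma 3.** $\ \Xi_+/\Xi_-\le\exp(\sqrt2\,\pi w/d)$.

*Proof.* For $d=1$ the ratio is $e^{2\beta w}$, which satisfies the bound. Let $d\ge2$.

*The transfer matrix.* Let $H$ be the Euclidean space of real functions of a column of spins indexed by $0,\dots,d$. Let $X_j$ flip spin $j$, and let $Z_j$ multiply by spin $j$. These are symmetric involutions. We have $X_jZ_j=-Z_jX_j$, and all other pairs commute. Set
$$U=\exp\Big(\frac\beta2\sum_{j=1}^{d-1}X_j\Big),\qquad V=\exp\Big(\frac\beta2\sum_{j=1}^dZ_{j-1}Z_j\Big),\qquad S=UV .$$
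The vertical edges of a column contribute $V^2$. A horizontal edge at height $j$ contributes $e^\beta I+e^{-\beta}X_j$. This is a multiple of $e^{\beta X_j}$ because
$$e^{-2\beta}=\tanh\beta,$$
which is where criticality enters. So, up to a constant, the column-to-column transfer matrix is the positive definite matrix $T=VU^2V=S^{\mathsf T}S$.

Let $H_\pm$ consist of the functions supported on columns whose two end spins have product $\pm1$. The matrix $T$ preserves both end spins. By spin-flip symmetry,
$$\frac{\Xi_+}{\Xi_-}=\frac{\operatorname{tr}(T^w|_{H_+})}{\operatorname{tr}(T^w|_{H_-})}.\tag{5}$$
We will find an isometry that exchanges $H_+$ and $H_-$ and almost commutes with $S$.

*The isometry.* For $0\le j<d$ define
$$P_j=X_0\cdots X_{j-1}Z_j,\qquad Q_j=X_jP_j=X_0\cdots X_jZ_j .$$
The $P_j$ are symmetric, orthogonal and pairwise anticommuting. The $Q_j$ are antisymmetric, orthogonal and pairwise anticommuting. Hence, for a real vector $v$ of Euclidean length $|v|$,
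$$\text{each of }\ \sum_jv_jP_j\ \text{ and }\ \sum_jv_jQ_j\ \text{ is $|v|$ times an orthogonal matrix.}\tag{6}$$
Take $u_j=\sqrt{2/d}\,\sin(\pi j/d)$, so that
$$u_0=u_d=0,\qquad\sum_{j=1}^{d-1}u_j^2=1,\qquad\sum_{j=0}^{d-1}(u_j-u_{j+1})^2=4\sin^2\frac{\pi}{2d}\le\frac{\pi^2}{d^2}.$$
Then $\psi=\sum_{j=1}^{d-1}u_jP_j$ is orthogonal. Each of its terms flips spin $0$ and not spin $d$, so $\psi$ exchanges $H_+$ and $H_-$.

*The commutator.* Write $c=\cosh\beta$ and $s=\sinh\beta$. If $Y^2=I$ and $O$ anticommutes with $Y$, then $e^{\beta Y/2}Oe^{-\beta Y/2}=(c+sY)O$. Let $1\le j<d$. Among the terms in the exponents of $U$ and $V$, the operator $P_j$ anticommutes with $X_j$ and $Z_{j-1}Z_j$ and commutes with the rest. Since $X_jP_j=Q_j$ and $Z_{j-1}Z_jP_j=-Q_{j-1}$, we obtain
$$VP_jV^{-1}=cP_j-sQ_{j-1},\qquad U^{-1}P_jU=cP_j-sQ_j .$$
Subtract these identities, sum against $u_j$, and conjugate by $U$:
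$$S\psi S^{-1}-\psi=s\sum_{j=0}^{d-1}(u_j-u_{j+1})\,UQ_jU^{-1}.$$
The same rule gives $UQ_jU^{-1}=cQ_j+sP_j$ for $j\ge1$, while $UQ_0U^{-1}=Q_0$. So by (6), in operator norm,
$$\|S\psi S^{-1}-\psi\|\le s(c+s)\frac\pi d=\frac{\pi}{\sqrt2\,d}=:\varepsilon .$$

For every $F\in H_-$ it follows that
$$\langle\psi F,T\psi F\rangle=\|(S\psi S^{-1})SF\|^2\le(1+\varepsilon)^2\|SF\|^2=(1+\varepsilon)^2\langle F,TF\rangle .$$
By the min–max principle, the $k$-th eigenvalue of $T|_{H_+}$ is at most $(1+\varepsilon)^2$ times the $k$-th eigenvalue of $T|_{H_-}$, for every $k$. So (5) is at most $(1+\varepsilon)^{2w}\le e^{2\varepsilon w}$. $\square$

## 4. Separated slabs are nearly independent

Consider an admissible model on a rectangle $\Lambda$ whose rows have $w$ sites. Let $A$ consist of the rows of height at most $p$, and $B$ of the rows of height at least $p+d$, where $d\ge1$ and both sets are nonempty. Put $M=\Lambda\setminus(A\cup B)$ and $K=e^{9w/d}$.

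**Lemma 4.** *There are positive functions $\alpha,\alpha',R$ such that*
$$\mu(\sigma_A=\xi,\ \sigma_B=\eta)=\alpha(\xi)\,\alpha'(\eta)\,R(\xi,\eta),\qquad1\le R\le K.\tag{7}$$
*Consequently, for every $f$,*
$$\operatorname{Var}f\le K\big(\operatorname{Var}_{\Lambda\setminus A}f+\operatorname{Var}_{\Lambda\setminus B}f\big).\tag{8}$$

*Proof.* Let $W(\xi,\eta)$ be the sum over $\sigma_M$ of the Ising weight with $\sigma_A=\xi$ and $\sigma_B=\eta$, omitting the fields on $A\cup B$ and the edges that lie within $A$ or within $B$. The omitted factors each depend on $\xi$ alone or on $\eta$ alone. So the factorization in (7) holds with
$$R(\xi,\eta)=\frac{W(\xi,\eta)\,W(-,-)}{W(\xi,-)\,W(-,\eta)},$$
where $+$ and $-$ denote the constant configurations. Now
$$\frac{W(\xi,\eta)}{W(-,\eta)}=\mu\Big[\exp\Big(\sum_{x\in A,\ z\notin A}J_{xz}(1+\xi_x)\sigma_z\Big)\ \Big|\ \sigma_A=-,\ \sigma_B=\eta\Big]$$
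is nondecreasing in $\eta$ by FKG. Thus $R$ is nondecreasing in $\eta$, and likewise in $\xi$. Hence $1=R(-,-)\le R\le R(+,+)$.

To bound $R(+,+)$, merge $B$ into a single site $y$, adding up parallel couplings, and set $h_y=0$. For $z\in M\cup\{y\}$ let $g_z\ge0$ be the total coupling of $z$ to $A$. In the resulting Ising model on $M\cup\{y\}$,
$$r_y(g+h)=\frac{W(+,+)}{W(+,-)},\qquad r_y(g-h)=\frac1{r_y(h-g)}=\frac{W(-,-)}{W(-,+)} .$$
So (2) gives $R(+,+)\le r_y(g)^2$, a bound that no longer involves $h$. By Griffiths' inequality, $r_y(g)$ can only increase if we raise the coupling of every lattice edge to $\beta$ and close each row of $M$ into a cycle. It then equals $\Xi_+/\Xi_-$. Lemma 3 and $2\sqrt2\,\pi<9$ give (7).

We deduce (8) by the perturbation argument of Holley and Stroock [HS]. Let $\nu=\mu/(\lambda R)$, where the constant $\lambda$ makes $\nu$ a probability measure. Under $\nu$ the configurations $\sigma_A$ and $\sigma_B$ are independent. So the centred functions of $\sigma_A$ and those of $\sigma_B$ form orthogonal subspaces of $L^2(\nu)$. We may assume $\nu(f)=0$. The projections $f_A=\nu(f\mid\sigma_A)$ and $f_B=\nu(f\mid\sigma_B)$ then satisfy $\|f_A\|^2+\|f_B\|^2\le\|f\|^2$, or equivalently
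$$\|f\|^2\le\|f-f_A\|^2+\|f-f_B\|^2 .$$
This is (8) for $\nu$, with constant $1$.

Finally, $\lambda\nu\le\mu\le K\lambda\nu$ pointwise, and
$$\operatorname{Var}_\Delta f=\min_\varphi\sum_\sigma\mu(\sigma)\big(f(\sigma)-\varphi(\sigma_{\Lambda\setminus\Delta})\big)^2 .$$
So each variance in (8) lies between $\lambda$ and $K\lambda$ times its counterpart for $\nu$. This proves (8). $\square$

## 5. Proof of Theorem 1

We use induction on the area $w\ell$. For a single site, $\operatorname{Var}f=\mathcal E(f)$. Otherwise orient the rectangle so that it has $\ell\ge2$ rows of $w\le\ell$ sites each.

Let $k=\lceil\ell/3\rceil$. Let $A$ be the bottom $k$ rows and $B$ the top $k$ rows. Their distance is
$$d=\ell-2k+1\ge\ell/4 .$$
For $\ell\ge4$ this follows from $d\ge(\ell-1)/3$, and for $\ell=2,3$ it is immediate. Thus $K\le e^{36}$.

Given $\sigma_A$, the spins in $\Lambda\setminus A$ form an admissible model on a rectangle of area at most $\frac23w\ell$. Applying the induction hypothesis and averaging over $\sigma_A$ gives
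$$\operatorname{Var}_{\Lambda\setminus A}f\le(\tfrac23w\ell)^{91}\,\mathcal E_{\Lambda\setminus A}(f).$$
The same holds for $B$. By (8),
$$\operatorname{Var}f\le2e^{36}(\tfrac23)^{91}(w\ell)^{91}\,\mathcal E(f)\le(w\ell)^{91}\,\mathcal E(f),$$
because $36+\log2<36.7<91\log\frac32$. $\square$

## 6. Long rectangles and tori

Free and mixed fixed/free boundary conditions are already covered by Theorem 1. The other two extensions in [LS] follow from Lemma 4 by the same choices of blocks as there: averaging over overlaps, and cutting the torus twice.

**Theorem 5.** *There is an absolute constant $C$ such that $\operatorname{Var}f\le Cn^{182}\mathcal E(f)$ for all $f$ in each of the following cases:*

*(a) an admissible model on an $n\times\ell$ rectangle, for any $\ell$;*

*(b) a model on the $n\times n$ torus, $n\ge3$, with nearest-neighbour couplings in $[0,\beta]$ and any field.*

*Proof.* (a) Let $\gamma(\ell)$ be the least constant such that $\operatorname{Var}\le\gamma(\ell)\mathcal E$ for all admissible models on the $n\times\ell$ rectangle. It is nondecreasing in $\ell$, since we may add uncoupled sites.

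Let $\ell\ge16n$, and put
$$k=\lceil\ell/3\rceil,\qquad q=\lfloor\sqrt{\ell/n}\rfloor\le\ell/4,\qquad d=\lfloor(\ell-2k+1)/q\rfloor\ge\ell/(8q).$$
For $1\le i\le q$ let $A_i$ be the rows of height at most $k+(i-1)d$, let $B_i$ be the rows of height at least $k+id$, and let $M_i$ be the remaining rows. Both $\Lambda\setminus A_i$ and $\Lambda\setminus B_i$ have at most $\ell-k=\lfloor2\ell/3\rfloor$ rows. So (8) gives
$$\operatorname{Var}f\le e^{72nq/\ell}\,\gamma(\lfloor2\ell/3\rfloor)\,\big(\mathcal E(f)+\mathcal E_{M_i}(f)\big).$$
The sets $M_i$ are disjoint, so averaging over $i$ yields
$$\gamma(\ell)\le(1+1/q)\,e^{72nq/\ell}\,\gamma(\lfloor2\ell/3\rfloor)\le e^{74\sqrt{n/\ell}}\,\gamma(\lfloor2\ell/3\rfloor).$$
Iterate until the length drops below $16n$. The exponents sum to at most $\frac{74}4\sum_{j\ge0}(2/3)^{j/2}<101$. By Theorem 1, $\gamma(\ell)\le e^{101}(16n^2)^{91}$ for every $\ell$.

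(b) Let $A$ be row $0$ and $B$ row $\lfloor n/2\rfloor$. They are joined by two strips, each with $d\ge n/3$. The weight $W$, and hence $R$, is a product of one factor for each strip. The proof of (7) applies to each factor, and it allows periodic rows because it compares with the cylinder. So (8) holds with $K=e^{54}$.

The sets $\Lambda\setminus A$ and $\Lambda\setminus B$ are cylinders. Repeating the argument in each of them with two columns leaves $(n-1)\times(n-1)$ rectangles. By Theorem 1, $\operatorname{Var}f\le(2e^{54})^2n^{182}\mathcal E(f)$. $\square$

Boundary conditions that are periodic in only one direction are a special case of (b), obtained by setting couplings to zero.
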